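\documentclass[preprint,amsmath,amssymb,aps,prd,floatfix]{revtex4-2}
\usepackage{hyperref}

\begin{document}
\title{Coupling-independent limits for the monopole production in pp accelerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The production of magnetic monopoles and monopolium in proton-proton collisions is bounded from above without expanding in the magnetic charge. Unitarity, crossing and analyticity give an inequality for photon fusion that includes all partial waves and all radiated photons, and holds for any charge, spin or magnetic moment. Loops of Standard Model particles are omitted, as in the usual estimates. The only dynamical input is the absorption in one partial wave of light-by-light scattering, with spin and helicity 2. Suppose that this wave does not become strong below the pair threshold. Then, with a simple model of the photon flux, the benchmark cross sections at the present ATLAS and MoEDAL mass limits exceed the ceiling by factors above 25 and 5000, and photon fusion cannot give 30 events per year for masses above about 3.3, 5.8 and 18 TeV at the HL-LHC, HE-LHC and FCC. Without that condition, each event above an explicit ceiling requires at least twenty photon-photon interactions below the threshold. The Drell-Yan process is also bounded.
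\end{abstract}

\maketitle

\section{Introduction}

Dirac showed that a magnetic charge $g$ is compatible with quantum mechanics if
\begin{equation}
eg=2\pi n ,
\end{equation}
with $n$ an integer \cite{dirac}. The magnetic coupling $\alpha_g=g^2/4\pi=n^2/4\alpha\simeq34n^2$ is therefore large, and no controlled calculation exists for the production of a monopole pair by two particles. The same is true of the bound pair, the monopolium \cite{hill}. For the solitonic monopoles of gauge theories \cite{thooft} the rate is expected to be exponentially small \cite{drukier}.

Collider studies use tree-level cross sections instead, with the electric charge replaced by $g$ or by $g\beta$, where $\beta$ is the monopole velocity \cite{dougall}, and sometimes with a magnetic moment parameter $\hat\kappa$ \cite{baines}. In this way Carlos and Gay Ducati \cite{carlos} estimated that spin $1/2$ monopoles could be observed up to about 3, 5 and 18 TeV at the HL-LHC, HE-LHC and FCC, and that $\hat\kappa\neq0$ could raise the rates by one or two orders of magnitude. The photon fusion benchmarks have since given mass limits of 3.6 TeV for $n=1$ in ATLAS \cite{atlas} and 3.94 TeV for $n=4$ in MoEDAL \cite{moedal}, both for spin $1/2$. A one-loop resummation has been put forward to justify these cross sections \cite{resum}, and virtual monopoles have been constrained with diphoton data \cite{diphoton}.

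It is known that the lowest-order amplitudes violate partial-wave unitarity \cite{gamberg,muon}. That observation does not say how large the true rate can be. Photon fusion involves infinitely many partial waves, and the Froissart argument that would cut off their sum needs a mass gap, which is absent for photons.

In this work the sum is cut off by crossing symmetry. Three existing ideas are used.
\begin{itemize}
\item The sum rule is the lowest of the null constraints that bound four-photon couplings \cite{henriksson,haring}. Reference \cite{helicity} noted that its only negative term is the spin-2, helicity-2 wave, and applied it to the two-photon widths of mesons.
\item Null constraints have been combined with unitarity for scalar amplitudes \cite{extremal,sinha}, and energy-averaged cross sections have been bounded in theories with a mass gap \cite{yndurain,sinha,correia}.
\item The optimization over partial waves is of the MacDowell-Martin type \cite{macdowell}, with the treatment of inelastic channels of Ref.~\cite{martin}.
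\end{itemize}
The new results are the inequalities (\ref{main}) and (\ref{maintot}) for photons, the ceilings (\ref{ceiling}) and (\ref{trade}) for pp collisions, and their consequences for the monopole searches. They replace estimates made in particular coupling models by limits that hold for all of them. To the author's knowledge, no such limit on the full photon fusion rate of monopoles has been given before.

The next section derives the bounds for the subprocesses and for pp collisions. They are then compared with the effective couplings and evaluated for present and future accelerators.

\section{The Monopole Production}

\subsection{Partial waves and crossing}\label{waves}

The subprocess is considered in the theory of the photon and the magnetic sector, to all orders in $g$. The charged particles of the Standard Model supply the incoming photons, but their loops are omitted, as in Refs.~\cite{dougall,baines,carlos}. Gravity is also neglected. Throughout, $s$ is the squared energy of the subprocess and $S$ that of the pp collision.

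Let $\mathcal A(s,t,u)=s^2F(s,t)$ be the elastic amplitude for two photons of equal helicity. The assumptions are the following.
\begin{enumerate}
\item[(A1)] The $S$ matrix is unitary and crossing symmetric. In particular, $\mathcal A$ is symmetric in $t$ and $u$, and $\mathcal A(u,t,s)$ is the elastic amplitude for opposite helicities.
\item[(A2)] At small fixed $t\le0$, $F$ is real analytic in $s$ away from the real axis, and $F\to0$ as $|s|\to\infty$.
\item[(A3)] At low energy, $F=g_2+g_3s+O(E^4|\ln E|)$, where $E^2=\max(|s|,|t|)$.
\end{enumerate}
Condition (A2) is the usual Regge assumption of the dispersive bounds on photon scattering \cite{henriksson}. It is assumed here, as it is there. Condition (A3) is the expansion of the effective theory of photons. It has no separate term linear in $t$ because of Bose symmetry, and its error term allows for the two-photon cut. No invariance under $P$ or $T$ is required.

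In the physical region,
\begin{align}
\mathcal A(s,t,u)&=32\pi\sum_{J=0,2,\dots}(2J+1)\,a_{0J}(s)\,P_J(\cos\theta),\\
\mathcal A(u,t,s)&=16\pi\sum_{J=2,3,\dots}(2J+1)\,a_{2J}(s)\,d^J_{22}(\theta).
\end{align}
Label the waves by $i=(\lambda,J)$, with $\lambda=0,2$. Each is given a multiplicity $c_i$ and a weight $w_i$,
\begin{equation}
c_{0J}=2(2J+1),\quad w_{0J}=J(J+1),\qquad c_{2J}=2J+1,\quad w_{2J}=J(J+1)-7 .
\end{equation}
The diagonal $S$-matrix element is $1+2ia_i$, so $\rho_i=\mathrm{Im}\,a_i$ lies in $[0,1]$. The probability of leaving the initial channel is $4(\rho_i-|a_i|^2)\le4\rho_i(1-\rho_i)$. The unpolarized cross sections thus obey
\begin{equation}\label{xs}
\hat\sigma_{\rm tot}=\frac{8\pi}{s}\sum_ic_i\rho_i,\qquad
\hat\sigma_{\rm inel}\le\frac{8\pi}{s}\sum_ic_i\rho_i(1-\rho_i).
\end{equation}

Two waves are special. The scalar wave $(0,0)$ has $w=0$, and the tensor wave $T=(2,2)$ has $w=-1$. All the others have $w_i\ge5$, and sums over them are marked with a prime. Define a scale $\Lambda$ by
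\begin{equation}\label{Lambda}
\frac1{3\Lambda^6}=\int_0^\infty\frac{ds}{s^4}\,\rho_T(s).
\end{equation}
For example, a tensor wave that jumped from zero to its maximum at $s=s_1$ would have $\Lambda^2=s_1$. The sum rule to be used is
\begin{equation}\label{rule}
\int_0^\infty\frac{ds}{s^4}\,N(s)\le\frac{5}{3\Lambda^6},\qquad N(s)={\sum_i}'c_iw_i\rho_i(s).
\end{equation}
It is normally written as an equality, in a weakly coupled theory whose cuts begin at a finite energy. Since the photon cut cannot be dropped at strong coupling, a proof that keeps it is given here.

Take $t=-\tau<0$, and integrate $F/(2\pi is)$ over the circle of centre $\tau/2$ and radius $3\tau/2$. By (A3) the result is $g_2+O(\tau^2\ln\tau)$. The circle meets the real axis at $s=2\tau$ and at $u=2\tau$. By (A2) it can be deformed onto the two cuts beyond these points, and both lie in physical regions. On the left cut $F/s=-\mathcal A/(u-\tau)^3$. Renaming $u$ as $s$ there,
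\begin{equation}\label{disp}
g_2+O(\tau^2\ln\tau)=16\int_{2\tau}^\infty\frac{ds}{s^3}\sum_ic_i\rho_i(s)\,W_i(\tau/s),
\end{equation}
where, with $x=\sin^2(\theta/2)=\tau/s$,
\begin{equation}
W_{0J}(x)=P_J(1-2x),\qquad
W_{2J}(x)=\frac{d^J_{22}(\theta)}{(1-x)^3}=\frac{P^{(0,4)}_{J-2}(1-2x)}{1-x}.
\end{equation}
The same argument at $t=0$, with the circle $|s|=2\tau$, gives Eq.~(\ref{disp}) with every $W_i$ replaced by 1. Subtracting the two relations and dividing by $\tau$,
\begin{equation}\label{limit}
\lim_{\tau\to0}\int_{2\tau}^\infty\frac{ds}{s^4}\sum_ic_i\rho_i(s)\,K_i(\tau/s)=0,\qquad
K_i(x)=\frac{1-W_i(x)}{x}.
\end{equation}

The expansions $P_J(1-2x)=1-J(J+1)x+\dots$ and $P^{(0,4)}_{J-2}(1-2x)=1-(J-2)(J+3)x+\dots$ give $K_i(0)=w_i$. Since $|P_J|\le1$ and $|d^J_{22}|\le1$, one also has
\[
K_i(x)\ge\frac{1-(1-x)^{-3}}{x}\ge-14\qquad(0<x\le1/2).
\]
The integral $\int_0^\infty ds\,s^{-4}\sum_ic_i\rho_i$ is finite, at large $s$ by the forward relation and at small $s$ by (A3). The integrand of Eq.~(\ref{limit}) therefore has an integrable lower bound independent of $\tau$. Fatou's lemma gives $\int_0^\infty ds\,s^{-4}\sum_ic_iw_i\rho_i\le0$, which is Eq.~(\ref{rule}) because $c_Tw_T=-5$.

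The weights can be checked in scalar QED. There the pair production amplitudes are proportional to $1-Y$ for $\lambda=0$ and to $Y$ for $\lambda=2$, where $Y=\beta^2\sin^2\theta/(1-Z^2)$ and $Z=\beta\cos\theta$. Writing $J(J+1)$ as the angular Laplacian, $\int ds\,s^{-4}\sum_ic_iw_i\rho_i$ becomes proportional to
\[
\int_0^1\! dZ\!\int_0^1\! dY\,(1-Y)^2\Big\{Z^2(1-Z^2)^2\big[8Y(1-Y)^2+4Y\big]-3(1-Z^2)^3Y^2\Big\}
=\frac8{175}-\frac8{175}=0 .
\]

\subsection{Pair production}

Let $\hat\sigma_m$ be the inclusive cross section for $\gamma\gamma\to m\bar m+X$. It vanishes below $s=M^2$, where $M=2m$ and $m$ is the monopole mass, and it cannot exceed $\hat\sigma_{\rm inel}$. In Eq.~(\ref{xs}) the scalar and tensor waves together contribute at most $(8\pi/s)(2+5)/4=14\pi/s$.

The other waves are handled with the following observation. For any convex function $\varphi\ge0$ on $[0,\infty)$,
\begin{equation}\label{convex}
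{\sum_i}'c_i\,\varphi(w_i)\le2\int_0^\infty\varphi(w)\,dw .
\end{equation}
Indeed, $c_i\varphi(w_i)$ is at most the integral of $\varphi$ over the interval of length $c_i$ centred at $w_i$. For $\lambda=0$ and $J=2,4,\dots$ these intervals are $[J^2-J-1,\,J^2+3J+1]$, and they tile $[1,\infty)$. For $\lambda=2$ and $J\ge3$ they are $[J^2-\frac{15}2,\,(J+1)^2-\frac{15}2]$, and they tile $[\frac32,\infty)$.

Write $(x)_+=\max(x,0)$. For any $\mu>0$ and $\rho\ge0$,
\[
\rho(1-\rho)\le\mu w\rho+\tfrac14(1-\mu w)_+^2 .
\]
Summing with Eq.~(\ref{convex}) and then minimizing over $\mu$,
\begin{equation}
{\sum_i}'c_i\rho_i(1-\rho_i)\le\inf_{\mu>0}\Big[\mu N+\frac1{6\mu}\Big]=\sqrt{\frac{2N}{3}} .
\end{equation}
Hence $s^2(\hat\sigma_{\rm inel}-14\pi/s)_+^2\le128\pi^2N/3$ at each energy. Inserting this in Eq.~(\ref{rule}) gives the main inequality,
\begin{equation}\label{main}
\boxed{\ \int_0^\infty\frac{ds}{s^2}\Big(\hat\sigma_{\rm inel}(s)-\frac{14\pi}{s}\Big)_+^2\le\frac{640\pi^2}{9\Lambda^6}\ }
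\end{equation}
The charge, spin, magnetic moment and size of the monopole do not appear explicitly. The absorption in one partial wave limits the production in all the others.

The Drell-Yan process is simpler. It is defined here, as in the searches, by the exchange of a single photon, with arbitrary dressing on the magnetic side. Only $J=1$ contributes, a fact long used to bound $e^+e^-$ annihilation \cite{cabibbo}. Two of the four helicity states and one of the nine colour states of $q\bar q$ take part, so
\[
\hat\sigma_{q\bar q}=\frac24\cdot\frac19\cdot\frac{12\pi}{s}\,P_q ,
\]
where $P_q$ is the production probability in each of these channels.

The amplitude from a colour-singlet channel $f\bar f$ to a final state $X$ factorizes, up to a phase, as $\sqrt{N_c}\,Q_fB_X$. Unitarity applies also to the normalized superposition of all these channels with coefficients proportional to $\sqrt{N_c}\,Q_f$. It gives $2\sum_fN_cQ_f^2\sum_X|B_X|^2\le1$. Well above the top threshold $\sum_fN_cQ_f^2=8$, so $P_q\le3Q_q^2/16$ and
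\begin{equation}\label{dy}
\hat\sigma_{q\bar q\to m\bar m+X}\le\frac{\pi Q_q^2}{8s}.
\end{equation}

\subsection{Monopolium production}

The monopolium can decay back into two photons, so its formation must be compared with the total cross section. The scalar and tensor waves now contribute at most $56\pi/s$. For $0\le\rho\le1$ one has $\rho\le\mu w\rho+(1-\mu w)_+$, and Eq.~(\ref{convex}) gives
\[
{\sum_i}'c_i\rho_i\le\inf_{\mu>0}\big[\mu N+1/\mu\big]=2\sqrt N .
\]
With Eq.~(\ref{rule}),
\begin{equation}\label{maintot}
\int_0^\infty\frac{ds}{s^2}\Big(\hat\sigma_{\rm tot}(s)-\frac{56\pi}{s}\Big)_+^2\le\frac{1280\pi^2}{3\Lambda^6}.
\end{equation}
This covers a whole spectrum of bound states of any spins and widths, with no reference to the potential. For spin 0 alone, the elementary limit $\hat\sigma\le16\pi/s$ is enough. A comparison of this last kind was made in Ref.~\cite{epele}.

\subsection{Proton-proton collisions}

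Let $\ell(s)=dL_{\gamma\gamma}/d\ln s$ be the photon-photon luminosity, so that $\sigma_{\gamma\gamma}=\int ds\,\ell\,\hat\sigma_m/s$. Split $\hat\sigma_m$ into $14\pi/s$ and the excess, and apply the Cauchy-Schwarz inequality to the excess. Equation (\ref{main}) gives, for any luminosity,
\begin{equation}\label{general}
\sigma_{\gamma\gamma}\le14\pi\int_{M^2}^S\frac{ds}{s^2}\,\ell+\frac{8\pi\sqrt{10}}{3\Lambda^3}\Big[\int_{M^2}^Sds\,\ell^2\Big]^{1/2}.
\end{equation}
Suppose that $\ell(s)\le\ell(M^2)(M^2/s)^k$ above threshold, with $k>1/2$. Then
\begin{equation}\label{ceiling}
\boxed{\ \sigma_{\gamma\gamma}\le\sigma_*\left[\frac7{k+1}+\frac{4\sqrt{10}}{3}\,\frac{r}{\sqrt{2k-1}}\right],\qquad
\sigma_*=\frac{2\pi\ell(M^2)}{M^2},\quad r=\frac{M^3}{\Lambda^3}\ }
\end{equation}

The number $r$ is not fixed by (A1)--(A3), but it can be limited in two ways.

The first uses the low-energy behaviour. At small $s$, $a_T\simeq g_2s^2/80\pi$ and $\rho_T\simeq a_T^2$. If $\rho_T\le(s/\Lambda_0^2)^4$ for all $s<\Lambda_0^2$, then Eq.~(\ref{Lambda}) and $\rho_T\le1$ give
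\begin{equation}\label{r0}
r\le2(M/\Lambda_0)^3 .
\end{equation}
The choice $\Lambda_0=M$, for which $r\le2$, will be called the \emph{reference case}. It lets the tensor wave grow with its low-energy power up to the unitarity limit at the pair threshold, and puts no restriction on it above. It is a hypothesis about the spectrum. A deeply bound tensor monopolium with a large two-photon width would violate it.

The second way needs no such hypothesis above a low energy $\sqrt{s_0}$. Choose $s_0<M^2$ so that $s^2\ell(s)\ge M^4\ell(M^2)$ on $[s_0,M^2]$. Let $\sigma_<$ be the pp cross section for all photon-photon interactions, elastic or not, in this window. These events contain no free monopoles. They are diphoton or multiphoton events if the neutral states of the magnetic sector decay into photons. Since $\hat\sigma_{\rm tot}\ge40\pi\rho_T/s$,
\[
\sigma_<\ge40\pi\int_{s_0}^{M^2}\frac{ds}{s^2}\,\ell\,\rho_T\ge20\,\sigma_*M^6\int_{s_0}^{M^2}\frac{ds}{s^4}\,\rho_T .
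\]
Using $\rho_T\le1$ above threshold,
\begin{equation}\label{rdata}
r^2\le1+\epsilon+\frac{3\sigma_<}{20\sigma_*},\qquad
\epsilon=3M^6\int_0^{s_0}\frac{ds}{s^4}\,\rho_T .
\end{equation}
The term $\epsilon$ is the low-energy tail. It is at most $3M^6s_0/\Lambda_0^8$ if $\rho_T\le(s/\Lambda_0^2)^4$ below $s_0$. Applying $br\le r^2/3+3b^2/4$ to the second term of Eq.~(\ref{ceiling}),
\begin{equation}\label{trade}
\sigma_{\gamma\gamma}\le\sigma_*\left[\frac7{k+1}+\frac{40}{3(2k-1)}+\frac{1+\epsilon}{3}\right]+\frac{\sigma_<}{20}.
\end{equation}
Thus each monopole event beyond the first term requires at least twenty photon-photon interactions below the threshold.

The other channels follow in the same way. For monopolium states that lie above a mass $M$, Eq.~(\ref{maintot}) gives Eq.~(\ref{ceiling}) with the two terms multiplied by 4 and by $\sqrt6$, respectively. For spin 0 alone,
\begin{equation}\label{spin0}
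\sigma_{\gamma\gamma}\le\frac{8\sigma_*}{k+1}.
\end{equation}
For Drell-Yan, suppose that $\sum_qQ_q^2\,dL_{q\bar q}/d\ln s\le R\,\ell$ above threshold. Then Eq.~(\ref{dy}) adds at most $R/[16(k+1)]$ to the bracket in Eq.~(\ref{ceiling}).

\section{Results and Comments}

\subsection{The effective couplings}

The tree-level photon fusion cross section for spin $1/2$ and $\hat\kappa=0$ is \cite{dougall,baines}
\begin{equation}\label{tree}
\hat\sigma_{\rm tree}=\frac{2\pi}{s}H,\qquad
H=\frac{n^4}{8\alpha^2}\,\beta^jh,\qquad
h=\frac{3-\beta^4}{2\beta}\ln\frac{1+\beta}{1-\beta}-2+\beta^2 .
\end{equation}
Here $j=1$ for the constant coupling used in the mass limits quoted above, and $j=5$ for the velocity-dependent coupling of Ref.~\cite{carlos}. With $y=\beta^2=1-M^2/s$,
\[
h=1+2y-\tfrac25y^2+\sum_{l\ge3}\Big(\frac3{2l+1}-\frac1{2l-3}\Big)y^l\ \ge\ 1+1.6\,y .
\]

Suppose that the true cross section is at least $\hat\sigma_{\rm tree}$ only in the range $M^2\le s\le2M^2$, and define $\|f\|^2=\int_0^{1/2}(1-y)^2f^2dy$. Equation (\ref{main}) then gives $\|(H-7)_+\|\le\frac{4\sqrt{10}}3r$. In this range $(1-y)h\ge0.9$. Taking $1/8\alpha^2=2346$, one finds $\|H\|\ge746\,n^4$ for $j=1$ and $\|H\|\ge107\,n^4$ for $j=5$, while $\|7\|<3.8$. The triangle inequality gives
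\begin{equation}\label{need}
r\ge176\,n^4\quad(j=1),\qquad r\ge24\,n^4\quad(j=5).
\end{equation}
This statement does not involve the photon flux. Neither coupling is possible in the reference case. They require $\Lambda<0.36\,m/n^{4/3}$ and $\Lambda<0.70\,m/n^{4/3}$, that is, strong photon-photon scattering well below the mass of a single monopole. The conclusion applies to any scheme that returns the tree-level rate, including that of Ref.~\cite{resum}, as long as (A1)--(A3) hold.

The rescattering generated by the monopole loop itself is not enough. The Euler-Heisenberg value $g_2=11\alpha_g^2/45m^4$, used in Eq.~(\ref{r0}) with $\Lambda_0^4=80\pi/g_2$, gives only $r\le18\,n^3$, against the required $176\,n^4$.

For Drell-Yan with constant coupling, the tree-level cross section is $\frac49n^2\beta(3-\beta^2)$ times the bound (\ref{dy}). It is allowed for $n=1$, and it is too large for $n\ge2$ once $\beta>0.19$. With the velocity-dependent coupling, $n=1$ and $\hat\kappa=3$, the formula of Refs.~\cite{baines,carlos} gives a ratio of at least $\frac49\cdot146\,\beta^3$. This exceeds one for $\beta>0.25$.

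\subsection{Monopole production}

Event rates require a photon distribution. To keep every number checkable by hand, the model
\begin{equation}
xf_\gamma(x)=A\,x^{-0.4}(1-x)^{4.5},\qquad A=0.01,
\end{equation}
is adopted. The shape is the one factored out in Fig.~2 of the LUXqed determination \cite{lux}. The momentum fraction is $0.55\%$, while LUXqed has $0.43\%$ at 100 GeV, rising by about $0.1\%$ per decade of the scale. This model is not a fit, and the numbers below are estimates to that extent. Any other flux can be used in Eq.~(\ref{general}).

Put $z=\sqrt{s/S}$ and $x_{1,2}=ze^{\pm\eta}$. Then $(1-x_1)(1-x_2)\le(1-z)^2-z\eta^2$, and the integral over $\eta$ is at most
\begin{equation}\label{lumi}
\ell=\frac{63\pi}{256}A^2z^{-1.3}(1-z)^{10},
\end{equation}
which is taken as the luminosity. Its logarithm is concave in $\ln s$, so Eq.~(\ref{ceiling}) applies with the slope at threshold. From now on $z=M/\sqrt S$, and
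\begin{equation}\label{numbers}
k=0.65+\frac{5z}{1-z},\qquad
\sigma_*=\frac{189\ {\rm fb\,TeV^2}}{S}\,z^{-3.3}(1-z)^{10}.
\end{equation}

For the comparison, a lower bound on the tree-level rate with the same flux is needed. Write $\sqrt s=M(1+a\xi)$ with $a=(1-z)/z$. Then
\[
\frac{\sigma_{\rm tree}}{\sigma_*}=2a\int_0^1d\xi\,(1-\xi)^{10}(1+a\xi)^{-4.3}H .
\]
Use $h\ge1+1.6y$ and $y\ge2a\xi(1+a\xi)^{-3/2}$, and apply Jensen's inequality to the remaining power of $1+a\xi$. This gives
\begin{align}
\frac{\sigma_{\rm tree}}{\sigma_*}&\ge\frac{n^4}{8\alpha^2}\,(I_j+1.6\,I_{j+2}),\label{lower}\\
I_j&=(2a)^{1+j/2}\,B\big(1+\tfrac j2,11\big)\Big(1+a\,\frac{j+2}{j+24}\Big)^{-4.3-3j/4},\nonumber
\end{align}
where $B$ is the Euler beta function.

As a check of the flux, Eq.~(\ref{lower}) gives $1.2$ fb at the MoEDAL limit for $n=1$, $m=3.24$ TeV, where the quoted sensitivity reaches about 1 fb \cite{moedal}. For $j=5$, $m=3$ TeV and $\sqrt S=14$ TeV it gives more than 110 events per year at the HL-LHC, against fewer than 40 in Ref.~\cite{carlos}. The flux is therefore larger than the one used there, which makes the ceilings conservative in that comparison.

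\begin{table}
\caption{Photon fusion ceiling (\ref{ceiling}) for $r=2$, compared with the lower bound (\ref{lower}) on the tree-level cross section. Energies and masses are in TeV. The last three columns do not depend on the normalization $A$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Point & $\sqrt S$ & $m$ & $n$ & $j$ & $\sigma_*$ (fb) & ceiling$/\sigma_*$ & tree$/\sigma_*$ & tree/ceiling\\
\hline
Ref.~\cite{carlos} & 14 & 3.0 & 1 & 5 & $5.9\cdot10^{-2}$ & 4.32 & $>5.7$ & $>1.3$\\
ATLAS \cite{atlas} & 13 & 3.6 & 1 & 1 & $2.46\cdot10^{-3}$ & 3.26 & $>84$ & $>25$\\
MoEDAL \cite{moedal} & 13 & 3.94 & 4 & 1 & $5.2\cdot10^{-4}$ & 2.88 & $>1.6\cdot10^4$ & $>5000$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The comparison is shown in Table \ref{tab1}. At the first point the velocity-dependent model with $\hat\kappa=0$ already lies above the ceiling. In the reference case there is thus no room for the further enhancement by a magnetic moment. At the ATLAS and MoEDAL points the ceiling allows about 1 and 0.01 produced events in the respective Run 2 samples, too few for an exclusion. The measured cross section limits are not affected, only their conversion into masses, which the collaborations themselves present as benchmarks.

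The cost of leaving the reference case follows from Eqs.~(\ref{rdata}) and (\ref{need}). At the ATLAS point $s^2\ell\propto(\sqrt{s/S})^{2.7}(1-\sqrt{s/S})^{10}$ allows $\sqrt{s_0}=0.41$ TeV. Assume only that $\rho_T\le(s/4\,{\rm TeV^2})^4$ below this energy, so that $\epsilon<300$. The benchmark cross section then requires
\begin{equation}
\sigma_<\ge\tfrac{20}{3}\,(176^2-301)\,\sigma_*\simeq500\ {\rm fb}.
\end{equation}
This means about $7\cdot10^4$ photon-photon interactions with masses between 0.41 and 7.2 TeV in the same Run 2 sample. Diphoton and multiphoton searches can test such a rate. No reanalysis of those data is attempted here.

For the mass reach, write the ceiling for $r=2$ as $G(z)/S$. Equations (\ref{ceiling}) and (\ref{numbers}) give
\[
\begin{array}{c|cccccc}
z&0.30&0.35&0.40&0.45&0.50&0.55\\ \hline
G\ ({\rm fb\,TeV^2})&1640&419&108&27.5&6.70&1.52
\end{array}
\]
Linear interpolation of $\ln G$ gives Table \ref{tab2}. Three events are the minimum for a 95\% exclusion with perfect efficiency, and thirty correspond to an efficiency of 10\%.

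\begin{table}
\caption{Largest monopole mass (in TeV) for which photon fusion can produce 3 or 30 events in the reference case, for any charge, spin and magnetic moment. The last four rows use the yearly luminosities of Ref.~\cite{carlos}, with the upper value for the FCC.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Sample & $\sqrt S$ (TeV) & Luminosity (fb$^{-1}$) & 3 events & 30 events & Tree-level value\\
\hline
MoEDAL Run 2 & 13 & 6.46 & 2.7 & 2.1 & 3.94 \cite{moedal}\\
ATLAS Run 2 & 13 & 138 & 3.4 & 2.9 & 3.6 \cite{atlas}\\
LHC & 14 & 55 & 3.4 & 2.8 & --\\
HL-LHC & 14 & 350 & 3.8 & 3.3 & 3 \cite{carlos}\\
HE-LHC & 27 & 500 & 6.9 & 5.8 & 5 \cite{carlos}\\
FCC & 100 & 1000 & 22 & 18 & 18 \cite{carlos}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits of Ref.~\cite{carlos} were obtained for one spin, one charge and one coupling. They turn out to be close to the largest values that any monopole can give in the reference case.

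The entries depend only weakly on the inputs. A factor of two in the ceiling, from the flux or from Drell-Yan, moves them by 4--8\%. At $z=0.5$, Drell-Yan can double the ceiling only if $R\gtrsim390$. The ceiling also grows less than linearly with $r$. Hence the column for 3 events bounds the masses that can give 30 events for every $r\le20$, a range that includes the Euler-Heisenberg estimate for $n=1$.

\subsection{Monopolium production}

For spin 0, Eq.~(\ref{spin0}) does not involve $r$, the monopole mass or the binding potential. Take $M$ as the lower edge of the line shape, and require one event per year, as in Ref.~\cite{carlos}. The limits are $M\lesssim6.8$, $7.6$, $14$ and $45$ TeV for the LHC, HL-LHC, HE-LHC and FCC. The LHC value of 5 TeV found there, for $m=3$ TeV and a particular potential, respects this bound.

Excited states of higher spin cannot change the picture much. For $r=2$ the sum over all of them is at most four times the pair production ceiling at the same threshold.

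\section{Conclusions}

The size of the magnetic charge prevents a calculation of the monopole production rate, but it does not prevent an upper limit. Under (A1)--(A3), the whole photon fusion cross section is limited by the absorption in the tensor wave, through Eqs.~(\ref{main}) and (\ref{maintot}). If that wave is not strong below the pair threshold, the tree-level benchmarks cannot be realized, and larger charges or magnetic moments cannot extend the reach beyond Table \ref{tab2}. If it is strong, Eq.~(\ref{trade}) shows that monopoles come with a much larger number of photon-photon interactions at lower mass.

These results have definite limits. They are ceilings, and the true rates may be far smaller. The Regge condition is assumed, and $r$ has to be supplied by a hypothesis or by data. The light-by-light amplitude of the Standard Model has been left out of $\rho_T$, and its interference with the magnetic sector has not been bounded. Only photon fusion and single-photon Drell-Yan were considered, so the limits from Schwinger production in heavy-ion collisions \cite{schwinger} are not affected. The natural next step is to evaluate Eqs.~(\ref{general}) and (\ref{rdata}) with the full LUXqed flux and the measured diphoton spectrum.

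\end{document}
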